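\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\sfe}{{\mathbb S^{n-1}}}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Convex drops with curvature energy]{On the uniqueness\\ of convex drops with curvature energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 52A40}
\keywords{Convex bodies, quermassintegrals, convex potential, optimal transport}

\begin{abstract}
We prove that, among convex bodies of given volume in $\R^n$, a non-negative combination of quermassintegrals plus a convex potential energy has only one minimizer up to translations. We also prove that every smooth stationary body with positive curvature is a minimizer.
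\end{abstract}
\maketitle

\section{Introduction}

By Steiner's formula, the volume of the parallel sets of a convex body $K$ in $\R^n$, $n\ge2$, is a polynomial:
\begin{equation}\label{steiner}
|K+tB_2^n|=\sum_{k=0}^n A_k(K)\,t^k,\qquad t\ge0 .
\end{equation}
Up to normalization, its coefficients are the quermassintegrals of $K$. In particular, $A_1$ is the surface area and $A_{n-1}$ is a multiple of the mean width. The classical isoperimetric inequalities say that for $1\le k\le n-1$ the balls are the only minimizers of $A_k$ among convex bodies of given volume. Their counterpart for stationary points is the theorem of Liebmann and S\"uss: a smooth convex body is a ball if the $k$-th elementary symmetric function $\sigma_k$ of its principal curvatures is constant. Our general reference for these topics is Schneider \cite{Sch}.

In the presence of an external field the minimizers are no longer explicit. Fix numbers $a_1,\dots,a_{n-1}\ge0$, not all zero, and put
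$$
\W=\sum_{k=1}^{n-1}a_kA_k,\qquad \Phi=\sum_{k=1}^{n-1}a_k\sigma_k .
$$
By a theorem of Hadwiger, apart from the volume and the constants, these $\W$ are all the increasing valuations that are invariant under rigid motions. For a convex function $g:\R^n\to(-\infty,+\infty]$, called the potential, the energy of a convex body $K$ is
\begin{equation}\label{energy}
\E_g(K)=\W(K)+\int_K g\,dx .
\end{equation}
The choice $g=0$ on a convex body $D$ and $g=+\infty$ elsewhere gives the isoperimetric problem inside the container $D$. If $g$ is of class $C^1$, we say that a body $K$ of class $C^{2,+}$ is \textbf{stationary} when, for some constant $\mu$,
\begin{equation}\label{EL}
\Phi(\kappa(x))+g(x)=\mu\qquad\forall\,x\in\partial K .
\end{equation}
Here $\kappa=(\kappa_1,\dots,\kappa_{n-1})$ are the principal curvatures.

\medskip

When $\W$ is the surface area, \eqref{energy} is the energy of a liquid drop. A question attributed to Almgren asks whether drops and crystals in a convex potential are convex. McCann \cite{Mc98} studied it in the plane, together with the uniqueness of convex minimizers. We formulate the uniqueness problem for the whole family \eqref{energy}.

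\begin{question}\label{Q}
Let $g$ be convex and let $v>0$. Is the minimizer of $\E_g$ among convex bodies of volume $v$ unique up to translations?
\end{question}

McCann's planar argument uses displacement interpolation and the linearity of the perimeter under Minkowski addition. In higher dimensions only the mean width is linear. For the other quermassintegrals the Brunn-Minkowski inequality bounds $A_k$ of a Minkowski average from below, whereas an upper bound is needed.

The other results that we know of concern surface energies of first order. Alter, Caselles and Chambolle \cite{ACC} treated large volumes in a convex container, and Alter and Caselles \cite{AC} proved that the Cheeger set of a convex body is unique. Uniqueness and convexity for large volumes in a convex potential are the subject of the recent preprint \cite{LM}. Figalli and Maggi \cite{FM} described the minimizers of small volume, and De Philippis and Goldman \cite{DG} showed that minimizers are connected. The arguments for large volumes rely on a comparison principle, which is lost for small volumes.

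Our interest is in energies that contain curvature terms, for which \eqref{EL} is fully nonlinear. The next two theorems answer Question \ref{Q} for every $\W$, every volume and every dimension.

\begin{theorem}[Stationary bodies are minimizers]\label{T1}
Let $g\in C^1(\R^n)$ be convex, and let $K$ be a stationary body of class $C^{2,+}$. Then
$$
\E_g(L)\ge\E_g(K)
$$
for every convex body $L$ with $|L|=|K|$. If equality holds, then $L$ is a translate of $K$.
\end{theorem}

\begin{theorem}[Uniqueness of the minimizer]\label{T2}
Let $g:\R^n\to(-\infty,+\infty]$ be convex and lower semicontinuous, with $g(x)\to+\infty$ as $|x|\to\infty$. Let $v>0$, and assume that some convex body of volume $v$ has finite energy. Then $\E_g$ attains its minimum among convex bodies of volume $v$, and any two minimizers are translates of each other.
\end{theorem}

By Theorem \ref{T1}, two $C^{2,+}$ solutions of \eqref{EL} with the same volume are translates of each other, even if the constants $\mu$ are not assumed to be equal. For constant $g$ this is the theorem of Liebmann and S\"uss. The proofs also yield an upper bound for $\W$ inside Minkowski averages, and a family of Brunn-Minkowski inequalities (Corollaries \ref{C1} and \ref{C2}).

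\begin{remark}\label{scope}
All competitors in this paper are convex, so Almgren's question about arbitrary sets is not addressed. We also make no claim about anisotropic energies, as the Euclidean structure is essential in Lemma \ref{L1}.
\end{remark}

The proofs use optimal transport in the manner of Gromov \cite{Gr} and of Alesker, Dar and Milman \cite{ADM}: convex bodies are written as gradient images of convex functions on $\R^n$. The main point is to choose the function attached to a stationary body so that \eqref{EL} turns into an inequality at all interior points. We build it from the balls that contain the body.

\medskip

Section \ref{prelim} fixes the notation, and Section \ref{variations} deals with the variations of the energy. Sections \ref{proof1} and \ref{proof2} are devoted to Theorems \ref{T1} and \ref{T2}. Each of them rests on one lemma, whose proof is postponed to Section \ref{aux}.

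\section{Preliminaries}\label{prelim}

A convex body is a compact convex subset of $\R^n$ with interior points. We write $|\cdot|$ both for the Euclidean norm and for the volume. The support function $h_K$ is regarded as a $1$-homogeneous function on $\R^n$. For $h\in C^2(\sfe)$ we put $Q(h)=(h_{ij}+h\delta_{ij})$, with covariant derivatives in an orthonormal frame. The body $K$ is of class $C^{2,+}$ exactly when $h_K\in C^2(\sfe)$ and $Q(h_K)>0$. In this case $\nabla h_K(u)$ is the boundary point with outer normal $u$, the eigenvalues of $Q(h_K)$ at $u$ are the principal radii $1/\kappa_i$ at that point, and the area measure of $K$ is $dS_K=\det Q(h_K)\,du$; see \cite[Section 2.5]{Sch}.

We apply $\sigma_k$ and $\Phi$ to lists of any length, and to matrices through their eigenvalues. If $\omega=(\omega_1,\dots,\omega_n)$, then $(\omega|l)$ is the list with $\omega_l$ removed. On positive definite matrices the functions
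\begin{equation}\label{invconv}
B\mapsto\sigma_k(B^{-1})\quad\text{are convex and non-increasing.}
\end{equation}
Indeed, each product $1/(b_{1}\cdots b_{k})$ is convex on the positive orthant, and a symmetric convex function of the eigenvalues is a convex function of the matrix (Davis \cite{Da}).

We say that a convex function $f:\R^n\to\R$ \emph{represents} a convex body $M$ if
$$
\lim_{t\to\infty}\frac{f(tp)}t=h_M(p)\qquad\forall\,p\in\R^n .
$$
Equivalently, the subgradients of $f$ lie in $M$ and fill its interior. Such an $f$ is Lipschitz, its mollifications represent $M$ too, and sums of functions represent Minkowski sums. The unit ball is represented by
$$
\rho(p)=\sqrt{1+|p|^2}.
$$
By $D^2f$ we mean the Hessian in the sense of Alexandrov. It exists almost everywhere, and it is the density of the absolutely continuous part of the distributional Hessian. Define $d_k(f)\ge0$ by
$$
\det(D^2f+tD^2\rho)=\sum_{k=0}^nd_k(f)\,t^k .
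$$
Where $D^2f>0$ we have $d_k(f)=\sigma_k\big((D^2f)^{-1}D^2\rho\big)\det D^2f$. The next statement goes back to \cite{Gr}.

\begin{proposition}\label{rep}
If $f$ represents $M$, then $\int_{\R^n}d_k(f)\,dp\le A_k(M)$. If moreover $f\in C^{1,1}_{\rm loc}$, then equality holds, and for every continuous function $\zeta$
\begin{equation}\label{area}
\int_{\R^n}\zeta(\nabla f)\det D^2f\,dp=\int_M\zeta\,dx .
\end{equation}
\end{proposition}

\begin{proof}
Let $f\in C^{1,1}_{\rm loc}$. Almost every point of $M$ has exactly one preimage under $\nabla f$, because the Legendre transform of $f$ is differentiable almost everywhere in $M$. So \eqref{area} is the area formula. Apply it to $f+t\rho$ with $\zeta=1$, and compare the coefficients with \eqref{steiner}. For general $f$, the Hessians of the mollifications converge to $D^2f$ almost everywhere, and Fatou's lemma applies.
\end{proof}

We need the theorem of Brenier and McCann in the following form; see \cite{Mc95} and \cite[Theorem 4.4]{Mc97}.

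\begin{proposition}\label{brenier}
Let $L$ be a convex body, and let $m$ be a measure on $\R^n$ of mass $|L|$ with an almost everywhere positive density. There is a convex function $\psi:\R^n\to\R$ whose gradient pushes $m$ forward to the Lebesgue measure on $L$. It represents $L$, and $\det D^2\psi$ equals the density of $m$ almost everywhere.
\end{proposition}

\begin{remark}\label{bounded}
Convex bodies with $|K|=v$ and $\int_K|x|\,dx\le C$ lie in a fixed ball. To see this, take $x_0\in K$ and integrate $|x|$ over $(x_0+K)/2\subset K$; this gives $v|x_0|\le(2^{n+1}+1)C$.
\end{remark}

\section{Variations of the energy}\label{variations}

Let $g\in C^1(\R^n)$, and let $K_s$ be a smooth family of $C^{2,+}$ bodies with support functions $h_s$. The derivative of $|K_s+tB_2^n|$ in $s$ is $\int_\sfe\dot h_s\det(Q(h_s)+tI)\,du$. Expanding in $t$, and adding the variation of the potential term, we get
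\begin{equation}\label{first}
\frac d{ds}\big(\E_g(K_s)-\mu|K_s|\big)=\int_\sfe\dot h_s\,\big(N(h_s)-\mu\big)\,dS_{K_s},
\end{equation}
where
$$
N(h)=\Phi\big(Q(h)^{-1}\big)+g(\nabla h).
$$
Equation \eqref{EL} reads $N(h_K)=\mu$. Hence a stationary body satisfies
\begin{equation}\label{stat}
\frac d{ds}\Big|_{s=0^+}\big(\E_g(K+sM)-\mu|K+sM|\big)=0
\end{equation}
for every convex body $M$. For $M$ of class $C^{2,+}$ this is \eqref{first}. In general, note that on bodies in a fixed ball the functional is a combination of increasing ones, namely the $A_k$ and $K\mapsto\int_K(g+C)$. The first variation formula for each of them extends to $M$ by enclosing $M$ between two $C^{2,+}$ bodies.

The next lemma passes from an inequality to its infinitesimal form by perturbing the support function, as is done for the Brunn-Minkowski inequality by Colesanti \cite{Co}.

\begin{lemma}\label{nondeg}
Let $g$ be smooth and let $K$ be a smooth stationary body. Suppose that there is $c>0$ with the following property: for every convex body $L$ with $|L|=|K|$, some measure preserving map $T:K\to L$ satisfies
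\begin{equation}\label{growth}
\E_g(L)-\E_g(K)\ge c\int_K|T(x)-x|^2dx .
\end{equation}
Let $\mathcal L$ be the linearization of $N$ at $h_K$. If $f\in C^2(\sfe)$, $\mathcal Lf$ is constant and $\int f\,dS_K=0$, then $f=0$.
\end{lemma}

\begin{proof}
Dilate the body with support function $h_K+sf$ so that its volume becomes $|K|$. The dilation factor is $1+O(s^2)$, so we obtain a smooth family $K_s$ with $\dot h_0=f$. By \eqref{first},
$$
\frac d{ds}\E_g(K_s)=s\int_\sfe f\,\mathcal Lf\,dS_K+o(s)=o(s).
$$
By \eqref{growth}, the corresponding maps satisfy $\int_K|T_s(x)-x|\,dx=o(s)$. Thus $\int_{K_s}\zeta-\int_K\zeta=o(s)$ for every Lipschitz function $\zeta$. This means that $\int f\,\zeta(\nabla h_K)\,dS_K=0$ for all such $\zeta$, and so $f=0$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{proof1}

The argument depends on the following lemma, which is proved in Section \ref{aux}.

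\begin{lemma}\label{L1}
Let $g\in C^1(\R^n)$ be convex, and let $K\subset R_0B_2^n$ be a $C^{2,+}$ body satisfying \eqref{EL}. Then $K$ is represented by a function $\varphi\in C^{1,1}_{\rm loc}(\R^n)$ with $h_K\le\varphi\le h_K+R_0$ and with the following properties at almost every point. The matrix $D^2\varphi$ is positive definite, the eigenvalues $\omega_1\ge\dots\ge\omega_n$ of $(D^2\varphi)^{-1}D^2\rho$ satisfy
\begin{equation}\label{lower}
\omega_n\ge\frac1{4R_0\rho^2},
\end{equation}
and
\begin{equation}\label{cone}
s_l:=\mu-g(\nabla\varphi)-\Phi(\omega|l)\ge0,\qquad l=1,\dots,n .
\end{equation}
\end{lemma}

Condition \eqref{cone} is a real analogue of the cone condition of Song and Weinkove \cite{SW} and of Fang, Lai and Ma \cite{FLM} in K\"ahler geometry.

Let $K$ and $L$ be as in Theorem \ref{T1}, and put $dm=\det D^2\varphi\,dp$. By \eqref{area}, $\nabla\varphi$ pushes $m$ forward to the Lebesgue measure on $K$. Let $\psi$ be given by Proposition \ref{brenier}. Then $T=\nabla\psi\circ(\nabla\varphi)^{-1}$ is a measure preserving map from $K$ to $L$, defined almost everywhere.

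At almost every point we choose a basis in which the forms $D^2\varphi$ and $D^2\rho$ have the matrices $I$ and $\Omega=\operatorname{diag}(\omega_1,\dots,\omega_n)$. Let $\Lambda$ be the matrix of $D^2\psi$ in this basis. It is positive definite, $\det\Lambda=1$, and its eigenvalues are those of $(D^2\varphi)^{-1}D^2\psi$. Put
$$
\mathcal D=\sum_{k=1}^{n-1}a_k\int_{\R^n}\omega_n^k\left(\sigma_k(\Lambda^{-1})-\binom nk\right)dm .
$$

\begin{remark}\label{amgm}
Let $1\le k\le n-1$. The $\binom nk$ products that make up $\sigma_k(\Lambda^{-1})$ have geometric mean $1$. Hence $\sigma_k(\Lambda^{-1})\ge\binom nk$, and $\mathcal D\ge0$. If $\sigma_k(\Lambda^{-1})$ tends to $\binom nk$, then all these products tend to $1$. Their quotients show that all ratios of eigenvalues tend to $1$, so that $\Lambda\to I$.
\end{remark}

\begin{proposition}\label{main}
With the above notation,
\begin{equation}\label{mainineq}
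\W(L)-\W(K)+\int_K\ip{\nabla g(x)}{T(x)-x}\,dx\ge\mathcal D .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1.} Let $\chi\in C^{1,1}_{\rm loc}$ represent a body $M$. By Proposition \ref{rep}, for $s\ge0$ the quantity $\E_g(K+sM)-\mu|K+sM|$ equals
$$
\int_{\R^n}\Big[\sum_k a_kd_k(\varphi+s\chi)+\big(g(\nabla\varphi+s\nabla\chi)-\mu\big)\,d_0(\varphi+s\chi)\Big]dp .
$$
The polynomial $\det(D^2\varphi+sD^2\chi+tD^2\rho)$ in $(s,t)$ has non-negative coefficients, and they are integrable because their sum is. So we may differentiate under the integral sign. If $\Lambda^\chi$ is the matrix of $D^2\chi$ in our basis, the derivative of this polynomial at $s=0$ is
$$
\det D^2\varphi\ \sum_l\Lambda^\chi_{ll}\prod_{i\ne l}(1+t\omega_i).
$$
Thus the derivative of $d_k(\varphi+s\chi)$ is $\det D^2\varphi\sum_l\Lambda^\chi_{ll}\,\sigma_k(\omega|l)$, and \eqref{stat} becomes
\begin{equation}\label{stress}
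\int\ip{\nabla g(\nabla\varphi)}{\nabla\chi}\,dm=\int\sum_ls_l\Lambda_{ll}^\chi\,dm .
\end{equation}
We use \eqref{stress} for $\chi=\varphi$ and for the mollifications of $\psi$. In the second case we pass to the limit by dominated convergence on the left, and by Fatou's lemma on the right, which is possible since $s_l\ge0$. Subtracting, we find
\begin{equation}\label{step1}
\int_K\ip{\nabla g(x)}{T(x)-x}\,dx\ge\int\sum_ls_l(\Lambda_{ll}-1)\,dm,
\end{equation}
and all the integrals involved are finite.

\textbf{Step 2.} By Proposition \ref{rep} again,
\begin{equation}\label{step2}
\W(L)-\W(K)\ge\int\big(\Phi(\Lambda^{-1}\Omega)-\Phi(\Omega)\big)\,dm .
\end{equation}
We estimate the integrand. Let $X=\log\Lambda$, so that $\tr X=0$. For $J\subset\{1,\dots,n\}$ let $\omega_J=\prod_{l\in J}\omega_l$, let $\det(\Lambda^{-1})_J$ be the principal minor of $\Lambda^{-1}$ indexed by $J$, and put
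$$
\delta_J=\det(\Lambda^{-1})_J-1+\sum_{l\in J}X_{ll}.
$$
Let $\widehat X$ be the symmetric operator by which $X$ acts, as a derivation, on the exterior power of order $|J|$. For the basis vector $e_J$ of that space, Jensen's inequality gives
$$
\det(\Lambda^{-1})_J=\ip{e^{-\widehat X}e_J}{e_J}\ge e^{-\ip{\widehat Xe_J}{e_J}}\ge1-\sum_{l\in J}X_{ll}.
$$
So $\delta_J\ge0$. Since $\tr X=0$, we also have $\sum_{|J|=k}\delta_J=\sigma_k(\Lambda^{-1})-\binom nk$.

Now $\sigma_k(\Lambda^{-1}\Omega)=\sum_{|J|=k}\omega_J\det(\Lambda^{-1})_J$, and therefore
$$
\Phi(\Lambda^{-1}\Omega)-\Phi(\Omega)=\sum_ka_k\sum_{|J|=k}\omega_J\delta_J-\sum_lX_{ll}\big(\Phi(\omega)-\Phi(\omega|l)\big).
$$
The number $\Phi(\omega)-\Phi(\omega|l)$ differs from $s_l$ by a quantity that does not depend on $l$. As $\tr X=0$, the last sum equals $\sum_ls_lX_{ll}$. Finally $\Lambda\ge I+X$, $s_l\ge0$ and $\omega_J\ge\omega_n^{|J|}$, which gives
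$$
\Phi(\Lambda^{-1}\Omega)-\Phi(\Omega)+\sum_ls_l(\Lambda_{ll}-1)\ge\sum_ka_k\,\omega_n^k\left(\sigma_k(\Lambda^{-1})-\binom nk\right).
$$
Adding \eqref{step1} and \eqref{step2}, we obtain \eqref{mainineq}.
\end{proof}

Since $g$ is convex and $T$ preserves measure, \eqref{mainineq} implies
\begin{equation}\label{deficit}
\E_g(L)-\E_g(K)\ge\mathcal D\ge0 .
\end{equation}
Suppose that $\E_g(L)=\E_g(K)$. By Remark \ref{amgm}, $D^2\psi=D^2\varphi$ almost everywhere. The distributional Hessian of $\varphi$ has no singular part, and that of $\psi$ has a non-negative one. So $\psi-\varphi$ is convex, and it lies above an affine function $\ip z{\cdot}+b$. Hence
\begin{equation}\label{incl}
\psi(0)+h_L\ge\psi\ge\varphi+\ip z\cdot+b\ge h_K+\ip z\cdot+b .
\end{equation}
By homogeneity $K+z\subset L$. The volumes are equal, so $L=K+z$. This proves Theorem \ref{T1}.

\section{Proof of Theorem \ref{T2}}\label{proof2}

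A minimizer need not be smooth, so we approximate the potential. The stationary bodies that we need are provided by a second lemma, also proved in Section \ref{aux}.

\begin{lemma}\label{L2}
Let $g\in C^\infty(\R^n)$ satisfy $D^2g\ge cI$ for some $c>0$. For every $v>0$ there is a smooth stationary body of class $C^{2,+}$ and of volume $v$.
\end{lemma}

Let $g$ be as in Theorem \ref{T2}, and let $e$ be the infimum of $\E_g$ over convex bodies of volume $v$. Below, $c$ and $C$ are positive constants independent of the index $i$.

\textbf{Step 1: approximation.} We have $g\ge c|x|-C$. For large $i$ the convex $i$-Lipschitz functions
$$
g^{(i)}(x)=\inf_y\big(g(y)+i|x-y|\big)
$$
satisfy the same bound, and they increase to $g$. Mollify $g^{(i)}$ with an even kernel supported in $i^{-2}B_2^n$, and add $|x|^2/i$. The resulting function $g_i$ is as in Lemma \ref{L2}, and
\begin{equation}\label{gi}
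g^{(i)}\le g_i\le g^{(i)}+\frac{1+|x|^2}{i}.
\end{equation}
Let $K_i$ be a stationary body of volume $v$ for $g_i$, with constant $\mu_i$. By Theorem \ref{T1} and \eqref{gi}, for every convex body $L$ of volume $v$,
\begin{equation}\label{upper}
\E_{g_i}(K_i)\le\E_{g_i}(L)\le\E_g(L)+o(1).
\end{equation}
By Remark \ref{bounded} the bodies $K_i$ lie in a fixed ball $R_0B_2^n$. Passing to a subsequence, we may assume that they converge to a convex body $K$ of volume $v$. For each $j$ we have $\E_{g^{(j)}}(K)\le\liminf_i\E_{g_i}(K_i)$. Letting $j\to\infty$ and using \eqref{upper}, we see that $K$ is a minimizer and that $\E_{g_i}(K_i)\to e$.

It remains to show that every minimizer is a translate of $K$. The interior of a body of finite energy lies in $\dom g=\{g<\infty\}$. If $|\dom g|=v$, there is only one such body of volume $v$. So we assume that $|\dom g|>v$.

\textbf{Step 2: the constants $\mu_i$ are bounded above.} Choose a convex body $M$ in the interior of $\dom g$ with $|M|=t^nv$, $t>1$. Proposition \ref{main}, applied to $K_i$ and $M/t$, gives maps $T_i:K_i\to M/t$ with
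$$
\int_{K_i}\ip{\nabla g_i}{T_i-x}\,dx\ge-\W(M/t).
$$
As $g$ is bounded on $M$, convexity and \eqref{gi} give
$$
\int_{K_i}\ip{\nabla g_i}{tT_i-x}\,dx\le\int_{K_i}\big(g_i(tT_i)-g_i\big)\,dx\le C .
$$
Subtracting $t$ times the first inequality from the second, we get $\int_{K_i}\ip{\nabla g_i}x\,dx\le C$. On the other hand, \eqref{stat} for the dilations of $K_i$ reads
$$
nv\mu_i=\sum_k(n-k)a_kA_k(K_i)+n\int_{K_i}g_i\,dx+\int_{K_i}\ip{\nabla g_i}x\,dx .
$$
Hence $\mu_i\le C$.

\textbf{Step 3: passage to the limit.} Let $L$ be a minimizer of $\E_g$. Let $\varphi_i$, $\psi_i$, $\Lambda_i$ and $\mathcal D_i$ be the objects of Section \ref{proof1} for $g_i$, $K_i$ and $L$, normalized by $\psi_i(0)=0$. By \eqref{deficit} and Step 1, $\mathcal D_i\to0$.

Fix a ball $U\subset\R^n$ and an index $k$ with $a_k>0$. On $U$ we have $\omega_n\ge c$ by \eqref{lower}. By \eqref{cone} and Step 2,
$$
a_k\,\omega_1\omega_n^{k-1}\le\Phi(\omega|n)\le\mu_i-\inf g_i\le C .
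$$
Therefore $cI\le D^2\varphi_i\le CI$ almost everywhere on $U$. From $\mathcal D_i\to0$ and Remark \ref{amgm} it follows that the eigenvalues of $\Lambda_i$ tend to $1$ in measure on $U$. So $D^2\psi_i-D^2\varphi_i\to0$ in measure on $U$. For a unit vector $\xi$, the negative part of $(D^2\psi_i-D^2\varphi_i)(\xi,\xi)$ is at most $C$, and hence it tends to $0$ in $L^1(U)$.

The functions $\varphi_i$ and $\psi_i$ are uniformly Lipschitz and bounded at the origin. Along a subsequence they converge locally uniformly to functions $\varphi\ge h_K$ and $\psi\le h_L$, with $\psi(0)=0$. The singular part of the Hessian of $\psi_i-\varphi_i$ is non-negative. By the previous paragraph, the distributional Hessian of $\psi-\varphi$ is non-negative, that is, $\psi-\varphi$ is convex. Now \eqref{incl} shows that $L$ is a translate of $K$. This proves Theorem \ref{T2}.

\section{Auxiliary results}\label{aux}

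\subsection{A function built from the enclosing balls}

Let $K\subset R_0B_2^n$ be of class $C^{2,+}$, and let $h=h_K$. For $a\in\R^n$ let $R(a)=\max_{x\in K}|x-a|$, and define
\begin{equation}\label{phi}
\varphi(p)=\min_{a\in\R^n}\big(\ip ap+R(a)\rho(p)\big).
\end{equation}
The minimum is attained because $\rho(p)>|p|$. We shall see that an optimal ball touches $K$ at two or more points, and we shall compare the curvatures at these points. Touching balls are used in a related way in the non-collapsing estimates of Andrews, Langford and McCoy \cite{ALM}.

We record three facts. First, $h(\theta)\le\ip a\theta+R(a)|\theta|$ for all $a$ and $\theta$. Consequently
\begin{equation}\label{below}
\varphi(q)\ge\sum_ih(\theta_i)\qquad\text{whenever}\quad\sum_i\theta_i=q,\quad\sum_i|\theta_i|\le\rho(q).
\end{equation}
In particular $\varphi\ge h$.

Second, let $a$ be optimal for $p$, and put $R=R(a)$. Since $|a|\le R+R_0$, comparison with the center $0$ gives $R(\rho-|p|)-R_0|p|\le\varphi(p)\le R_0\rho$. As $\rho-|p|\ge1/(2\rho)$, we get
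\begin{equation}\label{Rbound}
R\le4R_0\,\rho(p)^2 .
\end{equation}
So $\varphi$ is locally a minimum of functions with uniformly bounded Hessians. Hence it is continuous and locally semiconcave.

Third, the subdifferential of the convex function $R(\cdot)$ at $a$ is the convex hull of the vectors $(a-x)/R$, where $x\in K$ and $|x-a|=R$. By optimality and Carath\'eodory's theorem, there are affinely independent unit vectors $u_0,\dots,u_d$ and weights $\lambda_i>0$ of sum $1$ such that
\begin{equation}\label{contact}
x_i:=a+Ru_i\in\partial K,\qquad p=\rho(p)\sum_{i=0}^d\lambda_iu_i .
\end{equation}
Here $d\ge1$, because $|p|<\rho(p)$. The function
$$
Z(\theta)=\ip a\theta+R|\theta|-h(\theta)
$$
is non-negative and vanishes at each $u_i$. So $u_i$ is the outer normal at $x_i$, and the principal radii at $x_i$ are at most $R$.

\subsection{Proof of Lemma \ref{L1}}

We take $\varphi$ as in \eqref{phi}. Fix $p$, keep the above notation, and write $\rho_0=\rho(p)$. Let $\Pi$ be the $d$-dimensional space spanned by the vectors $u_i-u_0$. Put $P=I+p\otimes p$, so that
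$$
G:=D^2\rho(p)=\rho_0^{-1}P^{-1}.
$$
The decomposition $\R^n=\Pi^\perp\oplus P\Pi$ is orthogonal with respect to $G$.

For $\xi\in\Pi^\perp$ the product $\ip{u_i}\xi$ does not depend on $i$, and by \eqref{contact} it equals $\ip p\xi/\rho_0$. This gives the identity on which the proof rests:
\begin{equation}\label{key}
|\rho_0u_i+\xi|=\rho(p+\xi)\qquad\forall\,\xi\in\Pi^\perp,\quad i=0,\dots,d .
\end{equation}

For small $\eta\in\Pi$ let $\lambda_i(\eta)>0$ be the barycentric coordinates of $p+\eta$ with respect to the points $\rho_0u_i$. For small $\xi\in\Pi^\perp$ put
$$
\tau=\big(1-2\ip p\eta-|\eta|^2\big)^{-1/2},\qquad q=\tau\,(p+\xi+\eta),\qquad\theta_i=\tau\lambda_i(\eta)\,(\rho_0u_i+\xi).
$$
Then $\sum_i\theta_i=q$. By the choice of $\tau$ we have $\rho(q)=\tau\rho(p+\xi)$, so \eqref{key} gives $\sum_i|\theta_i|=\rho(q)$. From \eqref{phi} and \eqref{below} we deduce that
\begin{equation}\label{squeeze}
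0\le\ip aq+R\rho(q)-\varphi(q)\le\tau\sum_i\lambda_i(\eta)\,Z(\rho_0u_i+\xi).
\end{equation}
Moreover $q-p=\xi+P\eta+O(|\xi|^2+|\eta|^2)$, so these points $q$ fill a neighborhood of $p$.

Let $\xi^i$ be the projection of $\xi\in\Pi^\perp$ onto $u_i^\perp$. Differentiating \eqref{key} twice gives $G(\xi,\xi)=|\xi^i|^2/\rho_0$. Define a form $B_i$ on $\Pi^\perp$ by
$$
B_i(\xi,\xi)=D^2h(\rho_0u_i)(\xi,\xi)=\rho_0^{-1}\,D^2h(u_i)(\xi^i,\xi^i).
$$
From now on we identify forms with operators by means of $G$. Then $B_i$ is the compression of $Q(h)$, taken at $u_i$, to an $(n-d)$-dimensional subspace of $u_i^\perp$. In particular $B_i>0$. Since $Z$ and its gradient vanish at $\rho_0u_i$, the right-hand side of \eqref{squeeze} equals
\begin{equation}\label{taylor}
\frac12\Big(R\,G(\xi,\xi)-\sum_i\lambda_iB_i(\xi,\xi)\Big)+o(|q-p|^2).
\end{equation}

It follows that $\varphi$ is differentiable at $p$, with
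\begin{equation}\label{grad}
\nabla\varphi(p)=a+R\,\frac p{\rho_0}=\sum_i\lambda_ix_i\in K .
\end{equation}
It also follows that
$$
\varphi(q)-\varphi(p)-\ip{\nabla\varphi(p)}{q-p}\ge\frac12\sum_i\lambda_iB_i(\xi,\xi)+\frac R2\,G(P\eta,P\eta)+o(|q-p|^2),
$$
which is positive for $q\ne p$ close to $p$. As $p$ is arbitrary, the difference between $\varphi$ and an affine function cannot have an interior maximum on a segment. So $\varphi$ is convex. Being locally semiconcave, it belongs to $C^{1,1}_{\rm loc}$. By \eqref{grad} we have $h\le\varphi\le\varphi(0)+h\le R_0+h$, and so $\varphi$ represents $K$.

Suppose now that $\varphi$ is twice differentiable at $p$. By \eqref{squeeze} and \eqref{taylor}, the form $RG-D^2\varphi(p)$ is non-negative and vanishes on $P\Pi$. So $P\Pi$ lies in its kernel. With respect to $\Pi^\perp\oplus P\Pi$ we obtain
$$
D^2\varphi(p)=B\oplus RI_d,\qquad\sum_i\lambda_iB_i\le B\le RI_{n-d}.
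$$
Thus $D^2\varphi(p)>0$ and $\omega_n=1/R$, and \eqref{lower} follows from \eqref{Rbound}. Furthermore
$$
\Phi(\omega|n)=\Phi\big(B^{-1}\oplus R^{-1}I_{d-1}\big).
$$
The right-hand side is a non-negative combination of the functions $\sigma_j(B^{-1})$, $j\ge0$. By \eqref{invconv},
$$
\Phi(\omega|n)\le\sum_i\lambda_i\,\Phi\big(B_i^{-1}\oplus R^{-1}I_{d-1}\big).
$$
Let $r_1\le\dots\le r_{n-1}$ be the principal radii at $x_i$. By Cauchy's interlacing theorem, the $j$-th smallest eigenvalue of $B_i$ is at least $r_j$ for $j\le n-d$. The remaining $d-1$ radii are at most $R$. Hence $\Phi(B_i^{-1}\oplus R^{-1}I_{d-1})\le\Phi(\kappa(x_i))$; when $d=n$ the block $B_i$ is absent and the same bound holds. By \eqref{EL}, \eqref{grad} and the convexity of $g$,
$$
\Phi(\omega|n)\le\mu-\sum_i\lambda_ig(x_i)\le\mu-g(\nabla\varphi(p)).
$$
Since $\Phi(\omega|l)\le\Phi(\omega|n)$ for every $l$, this is \eqref{cone}. Lemma \ref{L1} is proved.

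\subsection{Proof of Lemma \ref{L2}}

We use the continuity method. Put $g_t=(1-t)|x|^2/2+tg$. We may assume that $D^2g_t\ge cI$ for all $t\in[0,1]$. Let $\mathcal I$ be the set of those $t$ for which $g_t$ has a smooth $C^{2,+}$ stationary body $K$ of volume $v$. A centered ball shows that $0\in\mathcal I$.

\emph{The set $\mathcal I$ is open in $[0,1]$.} Let $t\in\mathcal I$. Proposition \ref{main} and the uniform convexity of $g_t$ give \eqref{growth}. Fix $\alpha\in(0,1)$, and consider the map $(h,\mu)\mapsto(N(h)-\mu,\,|K|-v)$ from an open subset of $C^{2,\alpha}(\sfe)\times\R$ to $C^\alpha(\sfe)\times\R$. Its differential is
$$
(f,\nu)\mapsto\Big(\mathcal Lf-\nu,\ \int f\,dS_K\Big).
$$
Since $\mathcal L$ is elliptic, this is a Fredholm operator of index zero. It is injective by Lemma \ref{nondeg}. The implicit function theorem provides solutions for nearby $t$, and they are smooth by Schauder theory.

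\emph{The set $\mathcal I$ is closed.} We prove estimates that are uniform in $t\in\mathcal I$. By Theorem \ref{T1}, the energy of $K$ is at most that of the centered ball of volume $v$. So $K$ lies in a fixed ball, by Remark \ref{bounded}. As $|K|=v$, its inradius is bounded below. At a point where a largest inscribed ball touches $\partial K$ the curvatures are bounded above, and \eqref{EL} gives $|\mu|\le C$. Hence
\begin{equation}\label{Phibound}
\Phi(\kappa)\le C\qquad\text{on }\partial K .
\end{equation}

Next we bound $w=\tr Q$, where $Q=Q(h_K)$, by the usual maximum principle argument for the sum of the radii (compare Guan and Ma \cite{GM}). By \eqref{invconv}, the function $F(Q)=\Phi(Q^{-1})$ is convex. The matrix $b^{ij}=-\partial F/\partial Q_{ij}$ is positive definite. Let $Y=\nabla h_K:\sfe\to\partial K$. Applying the spherical Laplacian to the equation $F(Q)+g_t(Y)=\mu$, and summing over repeated indices, we get
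$$
b^{ij}\Delta Q_{ij}\ge\Delta\big(g_t(Y)\big).
$$
Since $Q$ is a Codazzi tensor on the unit sphere,
$$
\Delta Q_{ij}=w_{ij}+(n-1)Q_{ij}-w\delta_{ij},\qquad Y_i=Q_{ij}e_j,\qquad\Delta Y=\nabla w-wu .
$$
At a maximum point of $w$ we therefore have
$$
b^{ij}\Delta Q_{ij}\le(n-1)\,b^{ij}Q_{ij}=(n-1)\sum_kka_k\sigma_k(\kappa)\le C,
$$
by \eqref{Phibound}. At the same point
$$
\Delta\big(g_t(Y)\big)\ge c\tr(Q^2)-w\,|\nabla g_t(Y)|\ge\frac{c\,w^2}{n-1}-Cw .
$$
It follows that $w\le C$. So the principal curvatures are bounded below by a positive constant, and then \eqref{Phibound} bounds them above.

The equation $-F(Q(h))=g_t(\nabla h)-\mu$ is thus uniformly elliptic along the solutions, and it is concave in the second derivatives. The Evans-Krylov theorem \cite[Theorem 17.14]{GT} and the Schauder estimates give uniform bounds in every $C^j(\sfe)$. Hence $\mathcal I$ is closed, and $1\in\mathcal I$. Lemma \ref{L2} is proved.

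\subsection{Additional remarks}

The Minkowski average of two bodies of equal volume may have larger quermassintegrals than both of them. However, it always contains a body of the original volume for which the opposite inequality holds.

\begin{corollary}\label{C1}
Let $L_0$ and $L_1$ be convex bodies of volume $v$, and let $t\in[0,1]$. There is a convex body $M\subset(1-t)L_0+tL_1$ with
$$
|M|=v\qquad\text{and}\qquad\W(M)\le(1-t)\W(L_0)+t\,\W(L_1).
$$
\end{corollary}

\begin{proof}
Let $g$ be $0$ on $D=(1-t)L_0+tL_1$ and $+\infty$ elsewhere. We have $|D|\ge v$ by the Brunn-Minkowski inequality, so Step 1 of Section \ref{proof2} applies. It gives potentials $g_i\ge0$, which tend to $0$ uniformly on $D$, and stationary bodies $K_i$ converging to a body $M\subset D$ of volume $v$. Apply Proposition \ref{main} to $K_i$ and each of $L_0$, $L_1$, and call the two maps $T_0$ and $T_1$. The map $T=(1-t)T_0+tT_1$ takes values in $D$, and
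$$
(1-t)\W(L_0)+t\,\W(L_1)-\W(K_i)\ge-\int_{K_i}\ip{\nabla g_i}{T-x}\,dx\ge-\int_{K_i}g_i(T)\,dx .
$$
The right-hand side tends to $0$.
\end{proof}

Fradelizi, Giannopoulos and Meyer \cite{FGM}, answering a question of V.~Milman, showed that the quotient $|K|/A_1(K)$ is not superadditive under Minkowski addition when $n\ge3$. By Corollary \ref{C1}, the increasing envelopes of such quotients are superadditive.

\begin{corollary}[A Brunn-Minkowski inequality for Cheeger type constants]\label{C2}
Let $1\le k\le n-1$ and $\alpha>(n-k)/n$, and put $\beta=n\alpha-n+k$. For a convex body $D$ let
$$
\Psi(D)=\sup\left\{\left(\frac{|M|^\alpha}{A_k(M)}\right)^{1/\beta}:\ M\subset D\text{ a convex body}\right\}.
$$
Then $\Psi(D_0+D_1)\ge\Psi(D_0)+\Psi(D_1)$ for all convex bodies $D_0$ and $D_1$.
\end{corollary}

\begin{proof}
For $j=0,1$ take a convex body in $D_j$, and write it as $\ell_jL_j$ with $|L_j|=1$. The quantity in the supremum is then $\ell_jA_k(L_j)^{-1/\beta}$. Put $\ell=\ell_0+\ell_1$ and $t=\ell_1/\ell$, and let $M$ be given by Corollary \ref{C1} with $\W=A_k$. Then $\ell M\subset D_0+D_1$. Since $s\mapsto s^{-1/\beta}$ is decreasing and convex,
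$$
\Psi(D_0+D_1)\ge\ell\,A_k(M)^{-1/\beta}\ge\ell_0A_k(L_0)^{-1/\beta}+\ell_1A_k(L_1)^{-1/\beta}.
$$
It remains to take the supremum over the two bodies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADM} S. Alesker, S. Dar, V. Milman, \emph{A remarkable measure preserving diffeomorphism between two convex bodies in $\R^n$}, Geom. Dedicata 74 (1999).

\bibitem{AC} F. Alter, V. Caselles, \emph{Uniqueness of the Cheeger set of a convex body}, Nonlinear Anal. 70 (2009).

\bibitem{ACC} F. Alter, V. Caselles, A. Chambolle, \emph{A characterization of convex calibrable sets in $\R^N$}, Math. Ann. 332 (2005).

\bibitem{ALM} B. Andrews, M. Langford, J. McCoy, \emph{Non-collapsing in fully non-linear curvature flows}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 30 (2013).

\bibitem{Co} A. Colesanti, \emph{From the Brunn-Minkowski inequality to a class of Poincar\'e-type inequalities}, Commun. Contemp. Math. 10 (2008).

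\bibitem{Da} C. Davis, \emph{All convex invariant functions of hermitian matrices}, Arch. Math. 8 (1957).

\bibitem{DG} G. De Philippis, M. Goldman, \emph{A two-point function approach to connectedness of drops in convex potentials}, Comm. Anal. Geom. 30 (2022).

\bibitem{FLM} H. Fang, M. Lai, X.-N. Ma, \emph{On a class of fully nonlinear flows in K\"ahler geometry}, J. Reine Angew. Math. 653 (2011).

\bibitem{FM} A. Figalli, F. Maggi, \emph{On the shape of liquid drops and crystals in the small mass regime}, Arch. Ration. Mech. Anal. 201 (2011).

\bibitem{FGM} M. Fradelizi, A. Giannopoulos, M. Meyer, \emph{Some inequalities about mixed volumes}, Israel J. Math. 135 (2003).

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, second edition, Springer, 1983.

\bibitem{Gr} M. Gromov, \emph{Convex sets and K\"ahler manifolds}, in: Advances in differential geometry and topology, World Scientific, 1990.

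\bibitem{GM} P. Guan, X.-N. Ma, \emph{The Christoffel-Minkowski problem I: Convexity of solutions of a Hessian equation}, Invent. Math. 151 (2003).

\bibitem{Mc95} R. J. McCann, \emph{Existence and uniqueness of monotone measure-preserving maps}, Duke Math. J. 80 (1995).

\bibitem{Mc97} R. J. McCann, \emph{A convexity principle for interacting gases}, Adv. Math. 128 (1997).

\bibitem{Mc98} R. J. McCann, \emph{Equilibrium shapes for planar crystals in an external field}, Comm. Math. Phys. 195 (1998).

\bibitem{Sch} R. Schneider, \emph{Convex bodies: the Brunn-Minkowski theory}, second edition, Cambridge University Press, 2014.

\bibitem{SW} J. Song, B. Weinkove, \emph{On the convergence and singularities of the $J$-flow with applications to the Mabuchi energy}, Comm. Pure Appl. Math. 61 (2008).

\bibitem{LM} \emph{Uniqueness and convexity of liquid drops in the large mass regime}, preprint, arXiv:2612.16779 (2026).

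\end{thebibliography}

\end{document}
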